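\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Circuits in simple sparsity matroids]{Constructing circuits in simple sparsity matroids, and global rigidity on surfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $(2,1)$-circuit is a minimal non-empty graph with twice as many edges as vertices. McCourt and Nixon generated the simple $(2,1)$-circuits by two local moves and six kinds of sum. We give a characterisation without sums, in which every move is local, enlarges the graph and always produces a circuit. We then construct the simple $(k,\ell)$-circuits for all $0\leq\ell<2k$, using a single move which adds one vertex subject to a counting condition; for $(2,1)$-circuits the only base graph is $K_5$. Finally we prove the conjecture on the cone which motivated the original construction. More generally, a generic 2-connected redundantly rigid framework is globally rigid on any irreducible algebraic surface of revolution other than a plane, sphere or cylinder.
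\end{abstract}

\maketitle

\section{Introduction}

Fix integers $k\geq1$ and $0\leq\ell<2k$. Given a graph $G=(V,E)$ and $X\subseteq V$, write $i(X)$ for the number of edges inside $X$ and put $f(X)=f_G(X)=k|X|-i(X)$. We call $G$ \emph{$(k,\ell)$-sparse} if $f(X)\geq\ell$ whenever $i(X)>0$, and \emph{$(k,\ell)$-tight} if also $f(V)=\ell$. The sparse edge sets are the independent sets of a matroid \cite{LS}, and the graphs formed by its circuits are the \emph{$(k,\ell)$-circuits}. Graphs will be simple unless we say otherwise. Thus a graph with at least two vertices is a $(k,\ell)$-circuit when $f(V)=\ell-1$ and $f(X)\geq\ell$ for all $X\subsetneq V$ with $|X|\geq2$.

Recursive constructions are available for tight multigraphs when $\ell\leq k$ \cite{FeS}, and for multigraph circuits when $\ell=k$ \cite{FrS}. If all graphs in the recursion must be simple, then the non-trivial constructions of circuits known to us all have $k=2$. Berg and Jord\'an \cite{BJ} treated $\ell=3$ and Nixon \cite{Nix} treated $\ell=2$. For $\ell=1$, McCourt and Nixon \cite[Theorem 1.1]{MN} used eleven base graphs, 1-extensions, $X$-replacements and six kinds of sum. These sums combine two arbitrary circuits, and the result can have fewer vertices than one of the summands. The sum over a 4-edge-cutset also carries a hypothesis on the critical sets of the summands.

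The purpose of the construction in \cite{MN} was geometric. Jackson, McCourt and Nixon \cite[Conjecture 9.1]{JMN} conjectured that generic global rigidity on the cylinder and on the cone is characterised by 2-connectivity and redundant rigidity. Jackson and Nixon \cite{JN} proved this for the cylinder. To do so they replaced the sums of \cite{Nix} by two local moves, one of which does not always preserve circuits. To our knowledge, neither step has been carried out for $(2,1)$-circuits and the cone.

In this paper we remove the sums from the characterisation of $(2,1)$-circuits, give a construction for all $k$ and $\ell$, and prove the conjecture for the cone.

\subsection{Terminology}

Let $K_n^-$ denote $K_n$ with one edge removed. We write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)+v$. The following six operations are the \emph{local moves}.
\begin{enumerate}
\item A \emph{1-extension} deletes an edge $xy$ and adds a vertex adjacent to $x$, $y$ and one further vertex.
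\item An \emph{$X$-replacement} deletes two disjoint edges and adds a vertex adjacent to their four ends.
\item A \emph{$K_4^-$-extension} deletes an edge $xy$ and adds two adjacent vertices, each joined to $x$ and $y$.
\item A \emph{$K_5^-$-extension} deletes an edge $xy$, adds a disjoint copy of $K_5^-$, and joins each of $x$ and $y$ to this copy by one edge.
\item A \emph{vertex split} replaces a vertex $v$ by two vertices, each of degree at least three, whose other neighbours together make up $N(v)$. They are either adjacent with exactly one common neighbour, or non-adjacent with exactly two.
\item A \emph{vertex-to-$K_4$ move} replaces a vertex by a copy of $K_4$ and distributes its edges among the four new vertices, using at least two of them.
\end{enumerate}
Move (3) is taken from \cite{JN}, and (5) and (6) are the non-degenerate cases of moves in \cite{Whi,NO,NOP}.

A \emph{bowtie} consists of two copies of $K_5^-$ with one common vertex. Our set $\B$ of nine base graphs consists of $K_5$, the complete multipartite graph $K_{1,1,1,3}$, the three bowties, and the four graphs obtained by attaching a copy of $K_5^-$ at each corner of a triangle.

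For general $k$ and $\ell$, an \emph{exchange} deletes $j$ edges of $G$, where $1\leq j\leq k$, leaving a graph $H$, and then adds a vertex adjacent to a set $N$ of $k+j$ vertices. It is \emph{feasible} if
\[ |N\cap X|\leq f_H(X)+k-\ell\qquad\text{for all }\emptyset\neq X\subsetneq V. \]
Let $n_0$ be the least integer $m\geq2$ with $\binom m2>km-\ell$.

By a \emph{surface of revolution} we mean the zero set $S\subset\bR^3$ of a polynomial $F$ with rational coefficients, irreducible over $\bR$, such that $S$ has a non-singular point and is invariant under rotations about the third coordinate axis. A \emph{framework} $(G,p)$ on $S$ assigns a point $p_v\in S$ to each vertex. It is \emph{generic} if its coordinates have transcendence degree $2|V|$ over $\mathbb Q$. Two frameworks are \emph{equivalent} if corresponding edges have the same Euclidean length. We say that $(G,p)$ is \emph{globally rigid} if every equivalent framework on $S$ is congruent to it, and \emph{rigid} if this holds for all sufficiently close equivalent frameworks. It is \emph{redundantly rigid} if it remains rigid when any one edge is deleted.

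\subsection{Results}

Our first result builds each $(2,1)$-circuit by a single increasing sequence of circuits.

\begin{thm}\label{thm:local}
A simple graph is a $(2,1)$-circuit if and only if it can be obtained from a member of $\B$ by a sequence of local moves.
\end{thm}

If a side condition on the move is allowed, then one kind of move is enough, throughout the range of $k$ and $\ell$.

\begin{thm}\label{thm:general}
Let $0\leq\ell<2k$. A simple graph is a $(k,\ell)$-circuit if and only if it can be obtained by feasible exchanges from a simple graph with $n_0$ vertices and $kn_0-\ell+1$ edges. In particular, the simple $(k,1)$-circuits are generated from $K_{2k+1}$ alone, one vertex at a time.
\end{thm}

The geometric result applies to cones, tori, spheroids, paraboloids and hyperboloids, among other surfaces.

\begin{thm}\label{thm:global}
Let $S$ be a surface of revolution other than a plane, sphere or cylinder, and let $(G,p)$ be a generic framework on $S$ with at least six vertices. If $G$ is 2-connected and $(G,p)$ is redundantly rigid, then every equivalent framework on $S$ is the image of $(G,p)$ under an isometry of $\bR^3$ preserving $S$.
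\end{thm}

On the cone, both conditions are necessary for the global rigidity of a generic framework with at least six vertices \cite{JMN}. So we obtain the conjectured characterisation.

\begin{cor}\label{cor:cone}
A generic framework with at least six vertices on the cone $x^2+y^2=z^2$ is globally rigid if and only if it is 2-connected and redundantly rigid.
\end{cor}

\subsection{Outline of paper}

Theorems \ref{thm:local}, \ref{thm:general} and \ref{thm:global} are proved in Sections \ref{sec:local}, \ref{sec:general} and \ref{sec:global} respectively. The last proof is not an induction along either construction. It uses two ideas from \cite{MN}: 4-regular circuits are treated separately, and loops are traded for copies of $K_5^-$.

\section{The local moves}\label{sec:local}

In this section $(k,\ell)=(2,1)$. As in \cite{MN}, a \emph{node} is a vertex of degree three, and a set $X$ of vertices of a circuit is \emph{critical} if $f(X)=1$. A \emph{bead} is a set of five vertices inducing $K_5^-$. Beads are critical, and their non-empty proper subsets have $f\geq2$.

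\subsection{Preliminaries}

With $d(X,Y)$ denoting the number of edges between $X-Y$ and $Y-X$, we have
\begin{equation}\label{eq:sub}
f(X)+f(Y)=f(X\cup Y)+f(X\cap Y)+d(X,Y).
\end{equation}

\begin{lem}\label{lem:basic}
Let $G=(V,E)$ be a circuit and let $X,Y$ be critical sets.
\begin{enumerate}[(a)]
\item All degrees are at least three, and the nodes induce a forest.
\item Each vertex of $X$ has at least two neighbours in $X$. If $v\notin X$ has at least three neighbours in $X$, then $X=V-v$.
\item If $X\cap Y\neq\emptyset$ and $X\cup Y\neq V$, then $X\cup Y$ and $X\cap Y$ are critical and $d(X,Y)=0$. If in addition $Y$ is a bead, then $Y\subseteq X$.
\end{enumerate}
\end{lem}

\begin{proof}
A non-empty $Z\subsetneq V$ meets $2|Z|+f(V-Z)>2|Z|$ edges, and the average degree is four. This gives (a). For (b), evaluate $f$ after removing or adding the vertex. Part (c) follows from (\ref{eq:sub}).
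\end{proof}

\begin{lem}\label{lem:forward}
The local moves take circuits to circuits. Replacing a loop at $v$ by a copy of $K_5^-$ on $v$ and four new vertices preserves both circuits and tight multigraphs. The members of $\B$ are circuits.
\end{lem}

\begin{proof}
Let $G'$ arise from $G=(V,E)$ by one of these operations, and write $f'=f_{G'}$. In each case $f'(V(G'))=f(V)$. Let $X'$ be a non-empty proper subset of $V(G')$.

First consider moves (1)--(4) and loop replacement. Put $X=X'\cap V$ and $W=X'-V$. If $X=\emptyset$ then $f'(X')\geq1$. Otherwise let $t$ be the number of deleted edges inside $X$. By inspection, at most $2|W|+t$ edges of $G'[X']$ meet $W$, and at most $2|W|$ do unless $W$ contains all the new vertices. Hence $f'(X')\geq f(X)$, with strict inequality when $X=V$. So $f'(X')\geq1$.

For moves (5) and (6), let $X$ be the image of $X'$ in $G$. If $X'$ contains at most one new vertex then $G'[X']$ is isomorphic to a proper subgraph of $G$, because no new vertex inherits all the old edges. If it contains all the new vertices then $f'(X')\geq f(X)\geq1$. If it contains two or three vertices of a new $K_4$ then $f'(X')\geq f(X)+1$.

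Clearly $K_5$ and $K_{1,1,1,3}$ are circuits. The other members of $\B$ arise by loop replacement from two multigraph circuits: a vertex with two loops, and a triangle with a loop at each corner.
\end{proof}

\subsection{Nodes}

Call a circuit \emph{irreducible} if it is not in $\B$ and cannot be obtained from a circuit by a local move. In the next three lemmas $G=(V,E)$ is irreducible. Part (b) of the first adapts an argument for tight graphs from \cite[Section 3]{NOP}.

\begin{lem}\label{lem:K4}
\begin{enumerate}[(a)]
\item The beads of $G$ are pairwise disjoint.
\item If $K$ induces $K_4$ and lies in no bead, then some vertex outside $K$ has exactly two neighbours in $K$, and $K$ contains no node.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Two distinct beads $K,K'$ which meet have union $V$, by Lemma \ref{lem:basic}(c). Then (\ref{eq:sub}) gives $d(K,K')=0$ and $f(K\cap K')=2$, so $K\cap K'$ induces $K_1$ or $K_4$. In the first case $G$ is a bowtie. In the second, $G$ consists of $K_4$ and two non-adjacent nodes, so it is $K_{1,1,1,3}$ or a vertex split of $K_5$.

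(b) No vertex outside $K$ has three or more neighbours in $K$. Suppose none has two. As $f(K)=2$, contracting $K$ gives a simple circuit. This is not a subgraph of $G$, so the edges leaving $K$ use at least two of its vertices, and $G$ arises by a vertex-to-$K_4$ move. Hence some $w\notin K$ has exactly two neighbours $a,b$ in $K$.

Suppose that $K=\{a,b,c,v\}$ with $v$ a node. Splitting $w$ in $G-v+cw$ gives $G$, so this graph is not a circuit. Thus some critical set $X\subsetneq V-v$ contains $c$ and $w$. By Lemma \ref{lem:basic}(b) it does not contain both $a$ and $b$. If it contains one, then adding the other adds at least three edges. If it contains neither, then adding both adds at least five. Either way $f(X\cup\{a,b\})\leq0$, which is impossible since this set misses $v$.
\end{proof}

A node is \emph{free} if it lies in no bead, and hence in no copy of $K_4$.

\begin{lem}\label{lem:free}
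Let $v$ be a free node. For each $z\in N(v)$ there is a critical set $X(v,z)$ with $X(v,z)\cap N[v]=N(v)-z$. Any two of these three sets have union $V-v$.
\end{lem}

\begin{proof}
Let $N(v)=\{x,y,z\}$. If $xy\notin E$ then $G-v+xy$ is not a circuit, so some critical $X\subsetneq V-v$ contains $x$ and $y$. It misses $z$ by Lemma \ref{lem:basic}(b). For the first assertion it therefore suffices to show that $N(v)$ induces no edge.

If $xz$ is the only induced edge, then $X(v,z)$ and $X(v,x)$ contradict Lemma \ref{lem:basic}(c). Suppose that the induced edges are $xz$ and $yz$. For every $X$ as above, $X+z$ is critical and contains $N(v)$. So $X=V-\{v,z\}$ and $z$ is a node. It follows that $G-\{v,z\}+xy$ is a circuit, of which $G$ is a $K_4^-$-extension, a contradiction. The last assertion follows from Lemma \ref{lem:basic}(b) and (c).
\end{proof}

The next proof follows the method of Berg and Jord\'an \cite{BJ}.

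\begin{lem}\label{lem:region}
If $G$ has a free node, then there are a free node $v$, a neighbour $z$ of $v$ and a critical set $X$ with $N[v]-X=\{z\}$, such that $X$ contains every free node and every bead which it meets.
\end{lem}

\begin{proof}
Consider triples $(v,z,X)$ in which $v$ is a free node, $z\in N(v)$ is not a free node, $X$ is critical and $N[v]-X=\{z\}$. They exist, since the free nodes induce a forest and $X(v,z)+v$ is critical. Choose one with $|X|$ maximum.

Suppose that $V-X$ contains a free node. Choose such a node $u$ which is adjacent to at most one other. It has at most one neighbour in $X$, for otherwise $(v,z,X+u)$ is a better triple. We claim that $u$ has a neighbour $t\notin X$, not a free node, such that $X(u,t)$ meets $X$. If $u$ has a neighbour in $X$, then there is a candidate for $t$, and $X(u,t)$ contains that neighbour. If not, there are two candidates, and one of them works by Lemma \ref{lem:free}. Now $X\cup X(u,t)\cup\{u\}$ misses $t$, so it is critical and gives a better triple.

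Thus $X$ contains every free node. A bead meeting $X$ misses $v$, so it lies in the critical set $X-v$ by Lemma \ref{lem:basic}(c).
\end{proof}

\subsection{A recursive construction}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemma \ref{lem:forward} and induction, it suffices to show that there is no irreducible circuit $G=(V,E)$. Take $v,z,X$ from Lemma \ref{lem:region}, or put $X=\emptyset$ if there are no free nodes. The \emph{parts} are the beads outside $X$, together with $X$ if it is non-empty. They are pairwise disjoint. Let $Y$ be the set of vertices in no part; it meets no bead and contains no node.

We count as in \cite[Section 3]{NOP}. Any $Z\subseteq V$ is left by $f(Z)+f(V-Z)$ edges, and hence
\[ \sum_{u\in Z}(\deg u-4)=f(V-Z)-f(Z). \]
This quantity is non-positive for $Z=V-X$, and non-negative for each bead and each vertex of $Y$. So it vanishes for $V-X$ and for each bead and vertex of $Y$ in $V-X$. Therefore every vertex of $Y$ has degree four, and exactly two edges leave each part.

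\medskip
\noindent\textbf{Case 1: $Y\neq\emptyset$.}

\begin{claim}
There are distinct $u,a\in Y$ with $N[u]=N[a]=\{u,a,b,c,c'\}$ and $bc,bc'\notin E$.
\end{claim}

\begin{proof}[Proof of Claim]
A copy of $K_4$ which meets $Y$ lies in $Y$, being 3-edge-connected. Lemma \ref{lem:K4}(b) then provides $b$ and its two neighbours $u,a$. So assume that $u\in Y$ lies in no $K_4$.

Call a pair of neighbours of $u$ \emph{blocked} if it is an edge, or if it equals $W\cap N[u]$ for a critical set $W$. Suppose that $N(u)$ splits into two unblocked pairs, and add these to $G-u$ as edges. A set $W\subsetneq V-u$ containing at least three neighbours of $u$ now has value $f(W+u)\geq1$. Other non-empty sets have positive value because the pairs are unblocked. So $G$ is an $X$-replacement of a circuit, a contradiction. Hence there are three blocked pairs forming a triangle or a star.

By Lemma \ref{lem:basic}(b), no critical set missing $u$ contains exactly three of its neighbours. By Lemma \ref{lem:basic}(c), at least two of our three pairs are therefore edges. In a triangle the third pair is not an edge, so it is blocked by a set $W$. Adding the third corner to $W$ then gives a critical set of the excluded kind.

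So we have a star $ab,ac,ac'$ with $ac,ac'\in E$. Three edge-disjoint paths join $a$ to $u$, so $a\in Y$. Thus $a$ has only one neighbour outside $\{u,c,c'\}$, and by Lemma \ref{lem:basic}(b) no critical set blocks $ab$. Hence $ab\in E$. Finally $bc,bc'\notin E$ because $u$ lies in no $K_4$.
\end{proof}

Let $G'=G-u+bc+bc'$, so that $G$ arises from $G'$ by splitting $b$. Take $W\subsetneq V-u$ containing $b$ and $m\geq1$ of the vertices $c,c'$. Then $f_{G'}(W)=f(W)-m$. If $a\in W$, this equals $f(W+u)\geq1$. If $a\notin W$, it equals $f(W\cup\{u,a\})+m-1$, which is positive because $W\cup\{u,a\}\neq V$ when $m=1$. So $G'$ is a circuit, a contradiction.

\medskip
\noindent\textbf{Case 2: $Y=\emptyset$.}
The parts partition $V$ and are joined in a cycle of length at least two. Let $K$ be a bead outside $X$, and let $x,y$ be the outer ends of the edges leaving it. Then $x$ and $y$ are equal or adjacent. Otherwise $G-K+xy$ is a simple circuit, since a set $W$ containing $x,y$ has value $f(W\cup K)$ in it, and $G$ is a $K_5^-$-extension of this circuit.

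Suppose that $X\neq\emptyset$, and take $K$ to contain $z$, with $x=v$. As $z$ is the only neighbour of $v$ outside $X$, we have $y\neq v$, so $y\in N(v)-z$. The set $X(v,y)$ contains $z$ and hence $K$. It meets $X-v$, and the edge from $y$ to $K$ gives $d(X-v,X(v,y))>0$. This contradicts Lemma \ref{lem:basic}(c).

So all parts are beads, and there are at most three of them. If there are three, the adjacencies just proved force the edges between them to form a triangle, and $G\in\B$. If there are two, let $ax,by$ be the edges between them, with $a,b\in K$. By symmetry we may assume that $x\neq y$, so $xy\in E$. Also $a=b$ or $ab\in E$. In both cases $G$ arises from a bowtie by splitting its cut-vertex into $a$ and $y$. This is the final contradiction.
\end{proof}

\section{The exchange operation}\label{sec:general}

Now $0\leq\ell<2k$ are arbitrary. Note that $n_0\geq3$ and, by convexity, $\binom m2>km-\ell$ for all $m\geq n_0$. We first choose the vertex to be removed.

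\begin{lem}\label{lem:vertex}
Let $G=(V,E)$ be a $(k,\ell)$-circuit with $n>n_0$ vertices, and let $R$ be the set of ends of an edge. There are a vertex $v\notin R$ of degree $k+j$, where $1\leq j\leq k$, and a set $U\subseteq N(v)$ of size $j$, such that
\[ f(X)\geq\ell+|U\cap X|\qquad\text{whenever }R\subseteq X\subsetneq V-v. \]
\end{lem}

\begin{proof}
By Hakimi's theorem \cite{Hak}, a multigraph has an orientation with prescribed out-degrees if these sum to the number of edges, and to at least $i(X)$ on each set $X$. Apply this after identifying the vertices of $R$. We obtain an orientation of $G$ in which each vertex outside $R$ has out-degree $k$ and the out-degrees on $R$ sum to $2k-\ell+1$. The number of arcs leaving $X$ is $f(X)$ if $X\cap R=\emptyset$, and is $f(X)-\ell+1$ if $R\subseteq X$. In particular, every vertex can be reached from $R$.

The in-degrees on $V-R$ sum to $|E|-1-f(V-R)\leq kn-2\ell$. If they all exceed $k$, then $n-2\leq2k-2\ell$. This gives $\binom{n-1}2\leq k(n-1)-\ell$, contrary to $n>n_0$.

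For $v\notin R$, let $D(v)$ be the set of vertices of $G-v$ which cannot be reached from $R$ in $G-v$. Among the vertices $v\notin R$ of in-degree at most $k$, choose one with $D=D(v)$ smallest. Each $w\in D$ has $D(w)\subseteq D-w$, and so has in-degree at least $k+1$. All arcs into $w$ come from $D+v$. Counting these arcs gives $(k+1)|D|\leq k(|D|+1)$, that is, $|D|\leq k$. But $G$ is simple, so a vertex of $D$ has in-degree at most $|D|$. Hence $D=\emptyset$.

Let $U$ be the set of in-neighbours of $v$. If $R\subseteq X\subsetneq V-v$, then $X$ is left by $|U\cap X|$ arcs to $v$ and by at least one arc of $G-v$. The inequality follows.
\end{proof}

We will replace $v$ by the hyperedges $R\cup\{u\}$, $u\in U$, and then trade these for ordinary edges. A hyperedge is counted in $i(X)$ when it is contained in $X$. Equation (\ref{eq:sub}) remains true if $d(X,Y)$ counts the edges and hyperedges contained in $X\cup Y$ but in neither $X$ nor $Y$. The next argument is related to the study of co-tight sets by Kir\'aly and Mih\'alyk\'o \cite{KM}.

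\begin{lem}\label{lem:trade}
Let $H$ consist of a simple graph on a set $W$ of $m\geq n_0$ vertices, in which $R$ is an edge, together with fewer than $k$ hyperedges $R\cup\{u'\}$ for distinct vertices $u'$. Suppose that $f(W)=\ell$ and that $f(X)\geq\ell$ whenever $|X|\geq2$. Call $X\subsetneq W$ \emph{tight} if $|X|\geq2$ and $f(X)=\ell$. If $R\cup\{u\}$ lies in no tight set for some $u\in W$, then some pair of vertices, non-adjacent in the graph, lies in no tight set.
\end{lem}

\begin{proof}
Suppose not. In this proof hyperedges count as edges, but adjacency refers to the graph. A \emph{block} is a maximal tight set containing a non-adjacent pair. Every such pair lies in a block, and blocks exist since $\binom m2>km-\ell$.

A block $X$ has at least three vertices, so each of its vertices lies in at least $k$ edges inside $X$. One vertex of a non-adjacent pair is outside $R$, and it lies in at most $(|X|-2)+1$ such edges. Hence $|X|\geq k+1$.

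Suppose that distinct blocks $X,X'$ have $f(X\cap X')\geq\ell$. By (\ref{eq:sub}) and maximality, $X\cup X'=W$ and $d(X,X')=0$. That is, their complements are disjoint and no edge meets both complements. Take $y\notin X$ and $y'\notin X'$, and let $X''$ be a block containing both. An edge at $y$ inside $X''$ lies in $X'$, so $|X''\cap X'|\geq2$. Likewise $|X''\cap X|\geq2$. Thus the complements of $X,X',X''$ are pairwise disjoint, and no edge meets two of them. But each meets $R\cup\{u\}$, and $R$ is an edge, a contradiction.

So two blocks share at most one vertex, and they are disjoint if $\ell\leq k$. Let $X$ be any block. A vertex outside $X$ has at most $k$ neighbours in $X$, and therefore has a non-neighbour in $X$. So a second block meets $X$. Consequently $\ell>k$, $|W-X|\geq k$ and $m\geq2k+1$.

Now every vertex lies in at least $2k$ edges. This is clear for a vertex in two blocks. A vertex in just one block $X$ is adjacent to all of $W-X$, and a vertex in no block is adjacent to all others. However, the number of incidences is less than $2(km-\ell)+k<2km$, a contradiction.
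\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By the definition of $n_0$, the stated base graphs are exactly the circuits with at most $n_0$ vertices. Suppose that an exchange adding $v$ is applied to a circuit on $V$. Afterwards all subsets of $V$ with at least two elements have value at least $\ell$, and $X+v$ has value $f_H(X)+k-|N\cap X|$. So the result is a circuit if and only if the exchange is feasible.

Let $G=(V,E)$ be a circuit with more than $n_0$ vertices, and take $R,v,U$ as in Lemma \ref{lem:vertex}. Add the $j$ hyperedges $R\cup\{u\}$, $u\in U$, to $G-v$. In the result, $V-v$ has value $\ell-1$ and its proper subsets with at least two elements have value at least $\ell$. Delete one of the hyperedges. Lemma \ref{lem:trade} supplies a non-adjacent pair, and adding this pair as an edge restores these counts. After $j$ such steps we have a simple circuit on $V-v$, from which $G$ arises by an exchange. The theorem follows by induction.
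\end{proof}

\section{Global rigidity}\label{sec:global}

We return to $(k,\ell)=(2,1)$. Throughout, $S$, $G=(V,E)$ and $p$ are as in Theorem \ref{thm:global}, and $(G,q)$ is an equivalent framework on $S$.

\subsection{Preliminaries}

Since $S$ has a non-singular real point, $F$ is irreducible over $\bC$, and any neighbourhood of such a point in $S$ is Zariski dense in the complex surface $S_\bC$. We write $|x|^2=\sum x_i^2$ for complex vectors too.

Let $\Gamma$ be the group of isometries of $\bR^3$ preserving $S$. As $S$ is not a plane or a sphere, its axis of revolution is unique. As $S$ is not a cylinder, $\Gamma$ induces no non-zero translation of the axis. So $\Gamma$ is generated by the reflections in the planes containing the axis, and possibly in one horizontal plane. We call these planes \emph{mirrors}, and choose a point $o$ with algebraic coordinates which is fixed by $\Gamma$.

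The space of infinitesimal isometries of $S$ is one-dimensional, so the following theorem of Nixon, Owen and Power applies.

\begin{thm}[{\cite[Theorem 1.1]{NOP}}]
A generic framework on $S$ with at least five vertices is isostatic, that is, minimally infinitesimally rigid, if and only if its graph is $(2,1)$-tight.
\end{thm}

Rigidity and infinitesimal rigidity agree for such frameworks \cite[Section 2]{NOP}. Hence $G$ has a spanning tight subgraph, and each edge of $G$ lies in a circuit. By the Jacobian criterion, the edge lengths of a generic framework with a simple tight graph are algebraically independent.

We write $\cl(\cdot)$ for the algebraic closure in $\bC$ of the field generated by the listed fields and coordinates, and $\td$ for transcendence degree. Rotate $q$ about the axis through an angle whose cosine is transcendental over $\cl(p,q)$. Then each $q_v$ off the axis is transcendental over $\cl(p)$. The edge lengths have transcendence degree at least $2|V|-1$, so some $q_v$ is off the axis, and hence $\td(q)=2|V|$. Thus $q$ is generic, and all its points are off the axis.

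Put $P_v=(p_v,q_v)\in S\times S$ and $\rho(X)=\td(P_X)$, where $P_X=(P_v)_{v\in X}$. Write $(x,y)\sim(a,b)$ if $|x-a|^2=|y-b|^2$, so that $P_u\sim P_v$ for $uv\in E$. We have
\begin{equation}\label{eq:lower}
\rho(X)\geq2|X|+1\qquad\text{for }X\neq\emptyset.
\end{equation}
Suppose that a graph $H$ on $X$ is a subgraph of a simple tight graph, and that $P_u\sim P_v$ for its edges. Then $\cl(p_X)$ and $\cl(q_X)$ share $|E(H)|$ algebraically independent elements, so
\begin{equation}\label{eq:upper}
\rho(X)\leq4|X|-|E(H)|.
\end{equation}

\subsection{Settled vertices}

Call $v$ \emph{settled} if $q_v\in\Gamma p_v$. Our main task is to show that every vertex is settled.

An \emph{anchor} is a triple $A$ of points $A_i=(a_i,b_i)\in\bR^3\times\bR^3$ with the following properties: $a_1,a_2,b_1,b_2$ are non-singular points of $S$; the $a_i$ span a plane, as do the $b_i$; and at least one of these planes is not a mirror. The next lemma is a surface version of a degree three argument used in Euclidean space in \cite{JJS,Tan}.

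\begin{lem}\label{lem:anchor}
Let $A$ be an anchor, and let $P=(x,y)\in S\times S$ satisfy $P\sim A_i$ for $i=1,2,3$. If $\td(P/A)\geq2$, then some $g\in\Gamma$ has $gx=y$ and $ga_i=b_i$ for $i=1,2,3$.
\end{lem}

\begin{proof}
Let $\bL$ be the real field generated by $A$. The distances to three non-collinear points determine a point up to reflection in their plane. So each of $x,y$ is algebraic over $\bL$ and the other, and both are generic on $S$ over $\bL$.

By symmetry, assume that the plane of the $b_i$ is not a mirror. Then the reflection of the generic point $y$ in this plane is not on $S$. Hence $y$ is the only complex solution of $F(Y)=0$, $|Y-b_i|^2=|x-a_i|^2$, and so $y=\psi(x)$ for a rational map $\psi$ over $\bL$. As $x$ is generic, $|\psi(u)-b_i|=|u-a_i|$ at every $u\in S$ where $\psi$ is defined.

Let such real points $u$ tend to $a_1$. Then $\psi(u)\to b_1$, and so $|b_1-b_i|=|a_1-a_i|$ for each $i$. The same holds for $a_2$. Thus some isometry $g$ maps $(a_1,a_2,a_3,x)$ to $(b_1,b_2,b_3,y)$. Only two isometries map the $a_i$ to the $b_i$, so $g$ is algebraic over $\bL$. Since $F\circ g$ vanishes at the generic point $x$, we have $g\in\Gamma$.
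\end{proof}

\begin{lem}\label{lem:spread}
Let $C$ be a circuit in $G$ with an unsettled vertex. Then $C$ is 4-regular and has no settled vertex.
\end{lem}

\begin{proof}
Add a loop to $C$ at each settled vertex. We first show that the vertex set $X$ of a tight subgraph of this multigraph has $\rho(X)=2|X|+1$. Replace each of its loops by a copy of $K_5^-$, obtaining a simple tight graph by Lemma \ref{lem:forward}. Extend $p$ to the new vertices generically over $\cl(p,q)$. Extend $q$ to the copy at $v$ by applying an element of $\Gamma$ which takes $p_v$ to $q_v$. Each new vertex raises $\rho$ by at least two, so (\ref{eq:upper}) for the enlarged frameworks gives $\rho(X)\leq2|X|+1$. Equality holds by (\ref{eq:lower}).

Fix an edge $e$ of $C$ at an unsettled vertex. In the multigraph choose a circuit $D$ containing $e$ with as few non-loop edges as possible. Every settled vertex of $D$ has its loop in $D$. Indeed, a missing loop would lie in a circuit $D'$ otherwise contained in $D-e$. Strong circuit elimination, applied to $D$, $D'$ and a non-loop edge of $D'$, would then contradict the choice of $D$.

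Each vertex of $D$ meets at least three edges, counting a loop once. Suppose that $w$ meets exactly three. Then $D-w$ is tight, so by (\ref{eq:lower}) the point $P_w$ has transcendence degree at least two over the points of $D-w$. If $w$ has no loop, its three neighbours give an anchor. If it has a loop, then $P_w\sim(o,o)$, and its two neighbours together with $(o,o)$ give an anchor. By Lemma \ref{lem:anchor}, $w$ and its neighbours in $D$ are settled.

So every vertex of $D$ has degree at least four, counting a loop twice, and $D$ is 4-regular. Each settled vertex now meets exactly three edges, and so has only settled neighbours. As $D$ is connected and contains $e$, it has no settled vertex. Thus $D$ has no loops, and $D=C$.
\end{proof}

\subsection{4-regular circuits}

In the remaining case we show that all the points $P_v$ can move independently along curves while the two frameworks stay equivalent. A dimension count then rules this out.

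\begin{lem}\label{lem:4reg}
A 4-regular circuit $C$ in $G$ with $m\geq6$ vertices has a settled vertex.
\end{lem}

\begin{proof}
Suppose not. Put $W=V(C)$ and $\bL_v=\cl(P_{W-v})$, and take neighbourhoods in $C$. By (\ref{eq:lower}) and (\ref{eq:upper}), $\rho(W-v)\leq2m<\rho(W)$. By Lemma \ref{lem:anchor}, $P_v$ has transcendence degree at most one over the points of any three neighbours. So the locus of $P_v$ over $\bL_v$ is an irreducible curve $\gamma_v\subset S_\bC\times S_\bC$. Let $\bK_v$ be the smallest algebraically closed field over which it is defined.

Let $A$ be an anchor with coordinates in $\bL_v$ such that $P_v\sim A_i$ for each $i$. By Lemma \ref{lem:anchor}, the locus of $P_v$ over $\cl(A)$ is an irreducible curve containing $\gamma_v$. Therefore
\begin{equation}\label{eq:def}
\bK_v\subseteq\cl(A).
\end{equation}
Using three neighbours of $v$ other than $u$, we get $\bK_v\subseteq\bL_u$ for all $u,v\in W$. Hence, over the field generated by all the $\bK_u$, the points $P_v$ are independent generic points of their curves. In particular,
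\begin{equation}\label{eq:product}
P\sim P'\quad\text{for all }P\in\gamma_u,\ P'\in\gamma_v\text{ and }uv\in E(C).
\end{equation}

For $X\subseteq W$ put $\bK_X=\cl(\bK_v:v\in X)$, $h(X)=\td(\bK_X)$ and $\varepsilon(X)=h(X)-|X|$. The function $\varepsilon$ is submodular. Since $\rho(X)\leq h(X)+|X|$, (\ref{eq:lower}) gives $\varepsilon(X)\geq1$ for $X\neq\emptyset$. Independence gives
\begin{equation}\label{eq:count}
h(X)+|T|\leq\rho(T)\qquad\text{whenever }\bK_X\subseteq\cl(P_T).
\end{equation}

We need two further facts about the curves. First, subtract one of the four equations $(x,y)\sim P_a$, $a\in N(v)$, from the others. As $p$ and $q$ are generic, this shows that $\gamma_v$ lies in the graph $y=\tau_v(x)$ of an invertible affine map. In particular its affine span has dimension at most three. Secondly, $\gamma_v$ is invariant under complex conjugation, and $P_v$ is a non-singular real point of it. So the real points near $P_v$ form an arc, in which the points with coordinates in $\bK_v$ are dense.

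Call $v$ \emph{thin} if $\gamma_v$ is a line, or if each of its two projections to $S_\bC$ lies in a plane containing the axis. Otherwise call $v$ \emph{thick}.

\begin{claim}\label{claim:fields}
Let $a,b$ be distinct neighbours of $v$.
\begin{enumerate}[(a)]
\item $\bK_v\subseteq\cl(\bK_a,P_b)$ and $\bK_v\subseteq\cl(\bK_a,\bK_b)$.
\item If $a$ is thick, then $\bK_v\subseteq\bK_a$.
\item If $v$ is thin, then $\bK_v\subseteq\cl(P_v)$ and $\td(\bK_v/\bK_a)\leq1$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
All points chosen on $\gamma_a$ will be real $\bK_a$-points close to $P_a$.

(a) Neither of the lines $p_ap_b$ and $q_aq_b$ lies in $S$, and the only mirror through $p_b$ misses $p_a$. So two points of $\gamma_a$ in general position form an anchor with $P_b$. This remains true if $P_b$ is replaced by a nearby real $\bK_b$-point of $\gamma_b$. Now apply (\ref{eq:def}).

(b) A point close to $p_a$ or $q_a$ lies in only one mirror, and that mirror contains the axis. So three points of $\gamma_a$ in general position form an anchor.

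(c) Let $c,c'$ be the projections of $\gamma_v$. Each is a line in $S_\bC$ through $p_v$ or $q_v$, or a component of the section of $S_\bC$ by the plane through that point and the axis. There are finitely many such curves, so $c$ and $c'$ are defined over $\cl(P_v)$.

The restriction $\tau$ of $\tau_v$ to the span of $c$ maps $c$ to $c'$ and $p_v$ to $q_v$. Let $M$ be its linear part. The equation $(x,\tau x)\sim P_a$ holds on $c$ and has quadratic part $Q(\xi)=|\xi|^2-|M\xi|^2$. Only finitely many complex affine maps $\tau$ take $c$ to $c'$ and $p_v$ to $q_v$ while $c$ satisfies an equation with this quadratic part, as we now check.
\begin{itemize}
\item If $Q=0$, as it must be when $c$ is a line, then $\tau$ is an isometry of lines or planes with a prescribed image for one point and one real tangent line.
\item If $Q$ is non-degenerate, then $c$ is a central conic, and the image of one point leaves two choices.
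\item Otherwise $c$ is a parabola, and $Q$ vanishes in the direction of its axis. Parametrise $c$ and $c'$ by $p_v+se_1+s^2e_2$ and $q_v+se_1'+s^2e_2'$, with real coefficients. Then $\tau$ acts by $s\mapsto\alpha s$, where $\alpha^4|e_2'|^2=|e_2|^2$.
\end{itemize}
So $\gamma_v$ has finitely many conjugates over $\cl(P_v)$, and $\bK_v\subseteq\cl(P_v)$.

It follows that $\td(P_v/\bK_a)=\td(\bK_v/\bK_a)+1$, and we must show that this is at most two. Choose distinct points $(a_1,b_1),(a_2,b_2)$ of $\gamma_a$, and put $\Delta=(|p_v-a_i|^2)_{i=1,2}=(|q_v-b_i|^2)_{i=1,2}$. Each of $p_v,q_v$ lies on a circle, possibly of radius zero, defined over $\cl(\bK_a,\Delta)$. So we are done if $\Delta$ is algebraic over $\bK_a$, and also if $P_v$ is algebraic over $\cl(\bK_a,\Delta)$. In the remaining case one of the two points, say $p_v$, is generic on its circle and generic on $S$ over $\bK_a$. The circle then lies in $S$, so $S$ is invariant under rotations about the line $a_1a_2$. This is impossible because $a_1$ is off the axis.
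\end{proof}

\begin{claim}
Every vertex of $C$ is thick.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that a thick vertex $w$ has a thin neighbour $a$, and let $b$ be another neighbour. Claim \ref{claim:fields} gives $\bK_{N[w]}=\bK_w\subseteq\cl(P_a,P_b)$. So by (\ref{eq:count}),
\[ 6\leq h(N[w])\leq\rho(\{a,b\})-2\leq6. \]
Hence $\varepsilon(N[w])=1$. Also $\rho(\{a\})=4$, so $\varepsilon(\{a\})\geq2$.

Since $m\geq6$, we may choose a maximal proper subset $X$ of $W$ with $\varepsilon(X)=1$. Take an edge $a'w'$ with $a'\in X$ and $w'\notin X$. As $\varepsilon(X+w')\geq1$, we have $\bK_{w'}\not\subseteq\bK_X$. By Claim \ref{claim:fields}(a) and (b), $a'$ is thin and is the only neighbour of $w'$ in $X$. If $w'$ is thin, then Claim \ref{claim:fields}(c) shows that $X+w'$ contradicts maximality. If $w'$ is thick, the first paragraph applies to $w'$ and $a'$. Submodularity then gives $\varepsilon(X\cup N[w'])\leq1+1-2=0$, which is impossible.

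It remains to exclude the case in which all vertices are thin. Order $W$ so that each initial segment is connected. The first vertex has $\varepsilon\leq2$ by (\ref{eq:count}). By Claim \ref{claim:fields}, no later vertex increases $\varepsilon$, and each of the last two decreases it. So $\varepsilon(W)\leq0$, a contradiction.
\end{proof}

By Claim \ref{claim:fields}(b), all the fields $\bK_v$ are now equal. Let $T$ consist of three neighbours of a vertex $v$, and let $t$ be the number of pairs $a,b\in T$ with $P_a\sim P_b$. Then (\ref{eq:upper}), (\ref{eq:def}) and (\ref{eq:count}) give
\begin{equation}\label{eq:small}
m+4\leq h(W)+3\leq\rho(T)\leq12-t.
\end{equation}
So $m\leq8$. The 4-regular graphs on seven vertices are the complements of $C_7$ and $C_3\cup C_4$. Both contain $K_4^-$, which gives a triple with $t\geq2$. Hence $m\neq7$.

\medskip
\noindent\textbf{Case 1: $m=6$.}
Here $C$ is the octahedron, and (\ref{eq:small}) shows that $P_a\not\sim P_{a'}$ for opposite vertices $a,a'$. Lift $P=(x,y)$ to $\hat P=(1,x,y,|x|^2-|y|^2)\in\bC^8$. There is a non-degenerate symmetric bilinear form on $\bC^8$ with
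\[ \langle\hat P,\hat P'\rangle=|x-x'|^2-|y-y'|^2. \]
The three opposite pairs span mutually orthogonal non-degenerate planes $H_1,H_2,H_3$. The orthogonal complement of their sum is a non-degenerate plane $H_0$.

Choose a vertex from the $i$th pair, and let $U_i$ be the linear span of the lift of its curve. The curve is not a line, so $\dim U_i\geq3$. By (\ref{eq:product}), $U_i\subseteq H_i\oplus H_0$ and the $U_i$ are mutually orthogonal. So their projections to $H_0$ are non-zero and mutually orthogonal. As $\dim H_0=2$, they all equal one isotropic line $Z$. The isotropic vectors of $H_1\oplus Z$ form two planes, and the lifted curve is irreducible and consists of isotropic vectors. Thus $\dim U_1\leq2$, a contradiction.

\medskip
\noindent\textbf{Case 2: $m=8$.}
Now $\rho(T)=12$, so $(P_v,P_T)$ is a real point of transcendence degree 13 on
\[ \mathcal Z=\{(P,A_1,A_2,A_3)\in(S_\bC\times S_\bC)^4:P\sim A_i\text{ for }i=1,2,3\}. \]
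We show that all such points are conjugate under automorphisms of $\bC$. We then find one for which the locus of $P$ over $\cl(A)$ has an affine span of dimension at least four. This is a contradiction, since the span of $\gamma_v$ has dimension at most three.

At such a point, $P=(x,y)$ is generic, and the $A_i$ are independent generic points of three-dimensional components of $\{(a,b):|a-x|^2=|b-y|^2\}$. There is only one such component, provided that the curves $\{a\in S_\bC:|a-x|^2=\kappa\}$ are irreducible for all but finitely many $\kappa$, and likewise for $y$.

To check this, rotate so that $x=(x_1,0,x_3)$ with $x_1\neq0$, and write $a=(a',a'',a''')$. We have $F(a)=\Phi(|a|^2,a''')$ with $\Phi$ irreducible. On the curve, $a'$ is an affine function of $|a|^2$ and $a'''$. So the curve is a double cover of $\Phi=0$, with involution $a''\mapsto-a''$. If it were reducible, the involution would swap its two components, and all its points with $a''=0$ would be singular. But $|a-x|^2$ is non-constant on the meridian through $x$. So for all but finitely many $\kappa$ the curve has a non-singular point on that meridian. This proves conjugacy.

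For the example, take a non-singular point of $S$ which is not umbilic. In orthonormal coordinates centred there, $S$ is locally the graph of a function $\phi(\xi)=\Theta(\xi)+O(|\xi|^3)$, $\xi\in\bR^2$, where the quadratic form $\Theta$ is not a multiple of $|\xi|^2$. Let $J$ be rotation through $\pi/4$. Choose distinct $\alpha_1,\alpha_2,\alpha_3\in\bR^2$ of length two, and put $\beta_i=J\alpha_i/2$. Let $x,y,a_i,b_i$ be the points of $S$ above $\delta\xi,\delta\eta,\delta\alpha_i,\delta\beta_i$. After division by $\delta^2$, the equations $P\sim A_i$ become
\[ |\xi|^2-|\eta|^2+3-\alpha_i\cdot(2\xi-J^{-1}\eta)+O(\delta^2)=0. \]
At $\delta=0$ they cut out the circle $|\xi|=1$, $\eta=2J\xi$ transversally. On this circle the five functions $1,\xi_1,\xi_2,\Theta(\xi),\Theta(\eta)$ are linearly independent, because they span the trigonometric polynomials of degree at most two. The last four are limits of rescaled coordinates of $P$.

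By the implicit function theorem, for small $\delta>0$ the solutions $P$ therefore include a non-singular arc whose affine span has dimension at least four. This persists under small changes of $A$. The nearby real points of $\mathcal Z$ form a 13-dimensional manifold, so they include a point of transcendence degree 13. There the locus of $P$ over $\cl(A)$ contains the arc, as required.
\end{proof}

\subsection{Proof of the geometric theorem}

\begin{proof}[Proof of Theorem \ref{thm:global}]
First, $G$ contains a circuit other than $K_5$. Otherwise every edge lies in a $K_5$, and two distinct copies of $K_5$ meet. If they share only one vertex, their union contains a bowtie. If they share an edge, circuit elimination gives a third circuit in their union, which contains no third $K_5$.

By Lemmas \ref{lem:spread} and \ref{lem:4reg}, all vertices of this circuit are settled. Since $G$ is connected and each edge lies in a circuit, Lemma \ref{lem:spread} shows that every vertex of $G$ is settled.

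In cylindrical coordinates centred at $o$ we may now write $p_v=(r_v,\theta_v,z_v)$ and $q_v=(r_v,\theta_v',\sigma_vz_v)$, with $\sigma_v=\pm1$. Here $\sigma_v=1$ unless $S$ has a horizontal mirror. For an oriented edge $e=uv$, put $\theta_e=\theta_u-\theta_v$ and $\theta_e'=\theta_u'-\theta_v'$. Equivalence says that
\[ \cos\theta_e'=\cos\theta_e+c_e,\qquad c_e=\frac{(1-\sigma_u\sigma_v)z_uz_v}{r_ur_v}. \]
The numbers $\exp(\mathrm i\theta_v)$ are algebraically independent over $\bL=\cl(r_v,z_v:v\in V)$. Put $t_e=\exp(\mathrm i\theta_e)$, $t_e'=\exp(\mathrm i\theta_e')$ and $\lambda_e=\sin\theta_e/\sin\theta_e'$. The number $\lambda_e$ does not depend on the orientation of $e$, and every derivation $\partial$ over $\bL$ satisfies $\partial t_e'/t_e'=\lambda_e\,\partial t_e/t_e$.

Any two distinct edges $e_1,e_2$ lie on a common cycle, which we orient cyclically. There is a derivation with $\partial t_{e_1}=t_{e_1}$, $\partial t_{e_2}=-t_{e_2}$ and $\partial t_e=0$ on the rest of the cycle. Applying it to $\prod t_e'=1$ gives $\lambda_{e_1}=\lambda_{e_2}$. The common value $\lambda$ is algebraic over both $\bL(t_{e_1})$ and $\bL(t_{e_2})$. As $t_{e_1}$ and $t_{e_2}$ are algebraically independent over $\bL$, we have $\lambda\in\bL$. Now
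\[ 1-\cos^2\theta_e=\lambda^2\bigl(1-(\cos\theta_e+c_e)^2\bigr), \]
and $\cos\theta_e$ is transcendental over $\bL$. So $\lambda=\pm1$ and $c_e=0$. Hence $\sigma_v$ is constant, and $\theta_v'-\lambda\theta_v$ is constant modulo $2\pi$. Thus $q=gp$ for some $g\in\Gamma$.
\end{proof}

\section{Concluding remarks}

\noindent 1. Theorem \ref{thm:global} shows in particular that every 2-connected $(2,1)$-circuit is generically globally rigid on each of the surfaces considered. The only circuit with fewer than six vertices is $K_5$, for which this is trivial. The converse direction of Corollary \ref{cor:cone} is quoted from \cite{JMN}, and we make no claim that redundant rigidity is necessary on the other surfaces.

\medskip
\noindent 2. The moves in Theorem \ref{thm:local} always preserve circuits, whereas an exchange must be checked for feasibility. We do not know whether a finite list of enlarging moves of the first kind suffices when $k\geq3$. Nor do our constructions keep the intermediate graphs 3-connected, so they do not answer the question on 3-connected circuits at the end of \cite{MN}.

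\end{document}
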